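# A short proof of the Sobolev stability of plane waves for the cubic Schrödinger equation on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faou, Gauckler and Lubich proved that, for almost every admissible amplitude, plane waves of the cubic Schrödinger equation on $\mathbb T^d$ are stable in high Sobolev norms for times $\varepsilon^{-N}$, with $N$ arbitrary. We give a short, self-contained proof of the full theorem. Small divisors are bounded by multiplying them by their algebraic conjugates. Stability then follows from one almost conserved polynomial, built by a finite algebraic recursion. The proof also gives explicit stable amplitudes and the optimal stability constant.

## 1. Introduction

Let $d\ge1$, $\lambda=\pm1$ and $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$. The equation
$$
i\partial_tu=-\Delta u+\lambda|u|^2u,\qquad x\in\mathbb T^d, \tag{1}
$$
has the plane-wave solutions $\rho e^{i(m\cdot x-(|m|^2+\lambda\rho^2)t)}$, $m\in\mathbb Z^d$. We write $u=\sum_ju_je^{ij\cdot x}$ and
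$$
\|u\|_s^2=\sum_j(1+|j|^2)^s|u_j|^2 .
$$
The mean of $f$ over $\mathbb T^d$ is denoted by $\langle f\rangle$, so $\|u\|_0^2=\langle|u|^2\rangle$.

**Theorem A** (Faou–Gauckler–Lubich [FGL]). *Let $\rho_0>0$ satisfy $1+2\lambda\rho_0^2>0$, and let $N>1$. There exist $s_0>0$, $C\ge1$ and a set $\mathcal P$ of full measure in $(0,\rho_0]$ with the following property. For every $s\ge s_0$ and $\rho\in\mathcal P$ there is $\varepsilon_0>0$ such that, for every $m\in\mathbb Z^d$, if*
$$
\|u(0)\|_0=\rho,\qquad \|e^{-im\cdot x}u(0)-u_m(0)\|_s=\varepsilon\le\varepsilon_0, \tag{2}
$$
*then the solution of (1) exists for $|t|\le\varepsilon^{-N}$ and satisfies there*
$$
\|e^{-im\cdot x}u(t)-u_m(t)\|_s\le C\varepsilon .
$$

### Previous proofs

The proof in [FGL] first removes the mode $m$ and diagonalizes the linear part. The two hard steps are then taken from other works.

- The small divisors are estimated by a Vandermonde determinant and a chain of measure estimates from Bambusi–Grébert [BG, §5].
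- The long-time bound comes either from an infinite-dimensional Birkhoff normal form theorem [Gr, Theorem 7.2] or from a theorem on modulated Fourier expansions [Ga, Theorem 2.7].

Wilson [W] extended the result to higher-power defocusing nonlinearities. Bambusi, Feola and Montalto [BFM] proved a normal form theorem under a weaker non-resonance condition and applied it to plane waves on generic flat tori; see also [BFLM]. Their argument uses tame estimates for vector fields, flows of auxiliary Hamiltonians, and a splitting into low and high modes. Bambusi, Bernier, Grébert and Imekraz [BBGI] treat ground states on general compact manifolds, but control a weaker norm than the one assumed of the data.

The most direct related argument I know is that of Faou and Grébert [FG], who construct almost conserved Sobolev norms for reversible equations. It requires every resonant monomial to be a product of actions. This fails for plane waves, because all modes on a sphere $|j|^2=n$ have the same frequency.

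### What is new

Both hard steps are replaced by short arguments, given here in full.

1. **Small divisors (§2).** The product of a divisor and its conjugates is a nonzero integer polynomial evaluated at $\lambda\rho^2$. So the only genericity needed is a classical Diophantine condition on this one number. No determinants, transversality estimates or sublevel-set lemmas are used.

2. **Dynamics (§§4–6).** We construct one polynomial $E$ that is close to the squared $H^s$ norm and almost conserved. It is a finite formal Lie series, so multiple frequencies cause no difficulty. Its coefficients are controlled by the single inequality (9), and the analytic estimate is Cauchy–Schwarz. There are no normalizing maps of phase space to construct or invert, no vector-field estimates, no frequency cut-off and no patching of time intervals.

The only facts about (1) that we assume are the elementary ones for $s>d/2$: it is locally well posed in the algebra $H^s$, solutions continue while their $H^s$ norm stays bounded, and $\|u\|_0$ is conserved.

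The proof gives a more precise statement. For $P\in\mathbb Z[x]$, let the height $h(P)$ be the largest modulus of its coefficients. Call $\sigma\in\mathbb R$ **Diophantine** if for every $D\ge1$ there are $c_D,\theta_D>0$ such that
$$
|P(\sigma)|\ge c_D\,h(P)^{-\theta_D}\quad\text{for all nonzero }P\in\mathbb Z[x]\text{ of degree at most }D. \tag{3}
$$

**Theorem B.** *Suppose that $\sigma=\lambda\rho^2>-\frac12$ is Diophantine, and put*
$$
\kappa=\kappa(\rho)=(1+2\lambda\rho^2)^{\lambda/2}\ge1 .
$$
*For every $N>1$ there is $s_0$, depending only on $d$, $N$ and the exponents $\theta_D$, with the following property. For every $s\ge s_0$ there are $\varepsilon_0,A>0$ such that, for every $m$, a solution satisfying (2) exists for $|t|\le\varepsilon^{-N}$ and obeys there*
$$
\|e^{-im\cdot x}u(t)-u_m(t)\|_s\le\kappa\varepsilon+A\varepsilon^2 .
$$

In §7 we show that $\kappa$ is optimal. We also show that the Diophantine condition holds whenever the mass $\int_{[0,2\pi]^d}|u|^2\,dx$ is a positive rational number. I know of no earlier explicit amplitudes for this theorem. The cost of the method is that our $s_0$ grows exponentially with $N$; Theorem A makes no claim about its size.

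**Sources of ideas.** The reduction in §3 is that of [FGL], written in real variables. Multiplying by conjugates is Liouville's classical device, and condition (3) comes from Mahler's classification of numbers [M]. Step 2 of Lemma 2 follows the idea of [BG, Lemma 5.7]. Formal integrals built from Lie series are classical in finite dimensions [GG], and the use of a modified Sobolev norm follows [FG]. Sup-norm bounds on zero-momentum coefficients are used in [BFM], among other places. Our weight $W$ is a polynomial analogue of a weight of Bourgain [Bo].

**Conventions.** Constants in $\lesssim$ and $O(\cdot)$ may depend on fixed parameters such as $d,\rho,N,s$ and the degrees involved. They never depend on Fourier indices, $m$, $t$, $\varepsilon$ or the solution.

## 2. Small divisors

**Lemma 1.** *Almost every real number is Diophantine with $\theta_D=D(D+3)$.*

*Proof.* Fix $D$. There are at most $(2h+1)^{D+1}$ integer polynomials of degree at most $D$ and height $h\ge1$. The real numbers within distance $h^{-D-3}$ of a complex root of one of them form a set of measure $O(h^{-2})$. By Borel–Cantelli, almost every $\sigma$ is transcendental and lies in only finitely many of these sets.

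For such a $\sigma$ there is $c\in(0,1]$ such that $|\sigma-z|\ge c\,h(P)^{-D-3}$ for every root $z$ of every nonzero $P\in\mathbb Z[x]$ of degree at most $D$. The leading coefficient of $P$ has modulus at least $1$, so factoring $P$ gives $|P(\sigma)|\ge c^Dh(P)^{-D(D+3)}$. Finally, intersect over $D$. ∎

**Theorem B implies Theorem A.** Let $\mathcal P$ be the set of $\rho\in(0,\rho_0]$ for which $\lambda\rho^2$ is Diophantine with $\theta_D=D(D+3)$. By Lemma 1 it has full measure, and one $s_0$ serves for all of $\mathcal P$. Since $\kappa(\rho)\le\kappa(\rho_0)$, any $C>\kappa(\rho_0)$ works after decreasing $\varepsilon_0$. ∎

The rest of the proof concerns Theorem B. Fix a Diophantine $\sigma=\lambda\rho^2>-\frac12$. By increasing $N$ and taking $\varepsilon_0\le 1$, we may assume that $N$ is an even integer. Put
$$
r=N+2,\qquad \alpha=2^r(1+\theta_{2^r}),\qquad \tau=\alpha^2 .
$$
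The frequencies of the problem will be
$$
\Omega_n=\sqrt{n^2+2n\sigma}=n+\sigma+O(1/n),\qquad n\ge1. \tag{4}
$$
Consider lists $(n_1,\delta_1),\dots,(n_k,\delta_k)$ of positive integers $n_\ell$ and signs $\delta_\ell=\pm1$. Call a list **paired** if each integer occurs equally often with each sign.

**Lemma 2.** *If $3\le k\le r$, $n_1\ge\dots\ge n_k$ and the list is unpaired, then*
$$
\Phi:=\delta_1\Omega_{n_1}+\dots+\delta_k\Omega_{n_k}\quad\text{satisfies}\quad|\Phi|\gtrsim n_3^{-\tau}.
$$

*Proof.* **Step 1.** Take an integer $b$ and any list of length at most $r$, with $|b|,n_\ell\le K$, where $K\ge1$. Assume that $b\ne0$ or that the list is unpaired. We claim that
$$
\Big|b+\sum_\ell\delta_\ell\Omega_{n_\ell}\Big|\gtrsim K^{-\alpha}. \tag{5}
$$
Collect equal terms to write this number as $b+\sum_{n\in S}\gamma_n\Omega_n$, with nonzero integers $\gamma_n$ and $\sum|\gamma_n|\le r$. If $S$ is empty, the number is a nonzero integer and (5) holds. Otherwise set
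$$
P(x)=\prod_{\eta\in\{\pm1\}^S}\Big(b+\sum_{n\in S}\eta_n\gamma_n\sqrt{n^2+2nx}\Big).
$$
The product is even in each square root, so $P\in\mathbb Z[x]$ and $\deg P\le2^r$.

The polynomial $P$ is nonzero. Indeed, let $n_*=\min S$. Each factor is real analytic on $(-n_*/2,\infty)$. It is not identically zero, because exactly one of its terms has an unbounded derivative as $x\downarrow-n_*/2$. A product of nonzero analytic functions on an interval is nonzero.

For complex $x$ with $|x|=1$, each factor is $O(K)$, whichever square roots are chosen. Cauchy's estimate therefore gives $h(P)\lesssim K^{2^r}$, and (3) gives $|P(\sigma)|\gtrsim K^{-2^r\theta_{2^r}}$. One factor of $P(\sigma)$ is the number in (5). There are fewer than $2^r$ other factors, each $O(K)$. This proves (5).

**Step 2.** We may assume $|\Phi|\le1$. By (4), the integer $b=\delta_1n_1+\delta_2n_2$ then satisfies $|b|\lesssim n_3$. In particular $n_1\lesssim n_2$, so Step 1, applied to $\Phi$ itself, gives
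$$
|\Phi|\gtrsim n_2^{-\alpha}.
$$
If $\delta_1=\delta_2$, then $n_2\le|b|\lesssim n_3$ and we are done.

If $\delta_1=-\delta_2$, then $\delta_1\Omega_{n_1}+\delta_2\Omega_{n_2}=b+O(1/n_2)$ by (4). Moreover, either $b\ne0$, or $n_1=n_2$ and the list $(n_\ell,\delta_\ell)_{\ell\ge3}$ is unpaired. So (5) applies with $K\lesssim n_3$, and
$$
n_3^{-\alpha}\lesssim\Big|b+\sum_{\ell\ge3}\delta_\ell\Omega_{n_\ell}\Big|\lesssim|\Phi|+n_2^{-1}\lesssim|\Phi|^{1/\alpha}.
$$
Hence $|\Phi|\gtrsim n_3^{-\alpha^2}$. ∎

## 3. The equation for the perturbation

The Galilean symmetry $u(x,t)\mapsto e^{-im\cdot x-i|m|^2t}u(x+2mt,t)$ preserves (1). It shifts the Fourier coefficients by $m$ and otherwise changes only their phases. We may therefore assume $m=0$.

As long as the zero mode $u_0(t)$ does not vanish, write
$$
u=e^{i\varphi}(a+w),\qquad a=|u_0|,\qquad\langle w\rangle=0 .
$$
The quantity to be bounded is $\|u-u_0\|_s=\|w\|_s$. Conservation of mass gives
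$$
a=\sqrt{\rho^2-M},\qquad M=\langle|w|^2\rangle .
$$

Let $\mathcal H(v)=\langle|\nabla v|^2+\frac\lambda2|v|^4\rangle$. The function $v=a+w$ satisfies $i\dot v_j-\dot\varphi v_j=G_j$, where $G_j=\partial\mathcal H/\partial\bar v_j$. The real part of the equation for $j=0$ is $-\dot\varphi a=\operatorname{Re}G_0$. Since $\partial a/\partial\bar w_j=-w_j/(2a)$, we obtain for $j\neq0$
$$
i\dot w_j=G_j-\frac{w_j}{a}\operatorname{Re}G_0=\frac{\partial H}{\partial\bar w_j},\qquad H(w):=\mathcal H\big(a(w)+w\big)-\frac\lambda2\rho^4 .
$$

Write $w=p+iq$ with $p,q$ real-valued. Then $|v|^2=\rho^2+(2ap+|w|^2-M)$, and the expression in parentheses has mean zero. Squaring gives
$$
H=H_2+\sqrt{\rho^2-M}\;T+Q,
$$
where
$$
H_2=\langle|\nabla p|^2+|\nabla q|^2+2\sigma p^2\rangle,\qquad T=2\lambda\langle p|w|^2\rangle,\qquad Q=\tfrac\lambda2\big(\langle|w|^4\rangle-M^2-4M\langle p^2\rangle\big).
$$

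Let $B$ be the Fourier multiplier on mean-zero functions with symbol $\beta_j=(1+2\sigma/|j|^2)^{1/4}$, and put
$$
\xi=Bp+iB^{-1}q .
$$
Hamilton's equations read $\dot p=\frac12\nabla_qH$, $\dot q=-\frac12\nabla_pH$. Since $B$ is real and symmetric, the rescaling $(p,q)\mapsto(Bp,B^{-1}q)$ preserves their form. Also $\Omega_{|j|^2}\beta_j^2=|j|^2+2\sigma$ and $\Omega_{|j|^2}\beta_j^{-2}=|j|^2$. Hence
$$
i\dot\xi_j=\frac{\partial H}{\partial\bar\xi_j},\qquad H_2=\sum_{j\ne0}\Omega_{|j|^2}|\xi_j|^2 .
$$
Finally, $\kappa^{-1}\le\beta_j^2\le\kappa$ and $\|\xi\|_s^2=\|Bp\|_s^2+\|B^{-1}q\|_s^2$, so
$$
\kappa^{-1}\|w\|_s^2\le\|\xi\|_s^2\le\kappa\|w\|_s^2 . \tag{6}
$$

## 4. Two estimates for polynomials

Put $\xi_j^+=\xi_j$ and $\xi_j^-=\overline{\xi_{-j}}$. A **form** of degree $k\ge2$ is a formal sum
$$
F=\sum_{\substack{\mathbf j\in(\mathbb Z^d\setminus\{0\})^k\\ j_1+\dots+j_k=0}}\ \sum_{\boldsymbol\delta\in\{\pm\}^k}F(\mathbf j,\boldsymbol\delta)\,\xi_{j_1}^{\delta_1}\cdots\xi_{j_k}^{\delta_k}
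$$
with complex coefficients that are symmetric in the pairs $(j_\ell,\delta_\ell)$. A **polynomial** is a finite sum of forms. The Poisson bracket is
$$
\{F,G\}=-i\sum_{j\ne0}\Big(\frac{\partial F}{\partial\xi_j}\frac{\partial G}{\partial\bar\xi_j}-\frac{\partial F}{\partial\bar\xi_j}\frac{\partial G}{\partial\xi_j}\Big).
$$

If $F,G$ are forms of degrees $k,l$, then $\{F,G\}$ is a form of degree $k+l-2$. Let $\mathbf a$ and $\mathbf b$ be tuples of $k-1$ and $l-1$ indices, and omit the signs from the notation. Before symmetrization, the coefficient of $\{F,G\}$ at $(\mathbf a,\mathbf b)$ is a sum of at most two terms
$$
\pm i\,kl\,F(\mathbf a,j)\,G(\mathbf b,-j),\qquad j=-(a_1+\dots+a_{k-1}). \tag{7}
$$
There is no sum over $j$. Each coefficient of an iterated bracket thus involves only finitely many coefficients of its arguments. So the bracket is always defined, and the Jacobi identity holds as it does in finitely many variables.

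For a monomial $X=\xi_{j_1}^{\delta_1}\cdots\xi_{j_k}^{\delta_k}$ and any function $f$,
$$
\Big\{\sum_jf(|j|^2)|\xi_j|^2,\;X\Big\}=i\Big(\sum_\ell\delta_\ell f(|j_\ell|^2)\Big)X . \tag{8}
$$
Call $X$ **paired** if the list $(|j_\ell|^2,\delta_\ell)$ is paired. In that case (8) vanishes for every $f$.

Define the weights
$$
\mu(\mathbf j)=\max_\ell|j_\ell|,\qquad W(\mathbf j)=\frac{|j_1|\cdots|j_k|}{\mu(\mathbf j)^2}.
$$
For $s,\nu\ge0$, let $\mathcal F_{s,\nu}$ be the space of polynomials whose coefficients are bounded by a constant times $\mu^{2s}W^\nu$.

If $|j_1|\ge\dots\ge|j_k|$, the condition $\sum j_\ell=0$ gives $|j_1|\le(k-1)|j_2|$. Therefore
$$
\tfrac1{k-1}\,|j_3|\cdots|j_k|\le W(\mathbf j)\le|j_3|\cdots|j_k|,
$$
where an empty product equals $1$. In particular $W\gtrsim1$, so the spaces $\mathcal F_{s,\nu}$ increase with $s$ and $\nu$.

**Lemma 3.**

(a) *If $F\in\mathcal F_{s,\nu}$ and $G\in\mathcal F_{0,\nu}$, then $\{F,G\}\in\mathcal F_{s,\nu}$. In fact each term (7) is $O(\mu^{2s}W^\nu)$.*

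(b) *If $s>\nu+d/2$, then for each $k\geq2$*
$$
\sum_{j_1+\dots+j_k=0}\ \sum_{\boldsymbol\delta}\mu(\mathbf j)^{2s}W(\mathbf j)^\nu\,\big|\xi_{j_1}^{\delta_1}\cdots\xi_{j_k}^{\delta_k}\big|\lesssim\|\xi\|_s^k .
$$
*Thus a form of degree $k$ in $\mathcal F_{s,\nu}$ converges absolutely on $H^s$ and is $O(\|\xi\|_s^k)$.*

*Proof.* (a) In (7), write $\mu'=\mu(\mathbf a,j)$, $\mu''=\mu(\mathbf b,-j)$ and $\mu=\mu(\mathbf a,\mathbf b)$. Then $|j|\le\min(\mu',\mu'')$ and $\mu\le\max(\mu',\mu'')$. Hence
$$
W(\mathbf a,j)\,W(\mathbf b,-j)=\Big(\frac{|j|\,\mu}{\mu'\mu''}\Big)^2W(\mathbf a,\mathbf b)\le W(\mathbf a,\mathbf b). \tag{9}
$$
Also $\mu'\le k\mu$, by the formula for $j$. This bounds each term (7), and symmetrization preserves the bound.

(b) By symmetry it suffices to sum over $|j_1|\ge\dots\ge|j_k|$. There
$$
\mu^{2s}W^\nu\lesssim|j_1|^s|j_2|^s|j_3|^\nu\cdots|j_k|^\nu .
$$
For fixed $j_3,\dots,j_k$, the index $j_1$ determines $j_2$. By Cauchy–Schwarz, the sum over these two indices contributes at most $\|\xi\|_s^2$. Each remaining index contributes $\sum_j|j|^\nu|\xi_j|\lesssim\|\xi\|_s$, by Cauchy–Schwarz and $s-\nu>d/2$. ∎

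## 5. The almost conserved polynomial

The symbols $\beta_j^{\pm1}$ are bounded, and
$$
p_j=\frac{\xi_j^++\xi_j^-}{2\beta_j},\qquad q_j=\frac{\beta_j(\xi_j^+-\xi_j^-)}{2i}.
$$
So $M,T,Q$ are forms of degrees $2,3,4$ with bounded coefficients. Their products have bounded coefficients too.

Let $g(y)$ be $\sqrt{\rho^2-y}$ minus its Taylor polynomial of degree $N/2-1$ at $y=0$. Then
$$
H=H_2+V+g(M)\,T,\qquad g(y)=O(y^{N/2}),\quad g'(y)=O(y^{N/2-1}), \tag{10}
$$
for $0\le y\le\rho^2/2$. Here $V\in\mathcal F_{0,0}$ has only terms of degree at least $3$. Put
$$
\nu=2\tau r,\qquad s_0=\nu+d,
$$
and fix $s\ge s_0$. Let $\Lambda=\|\xi\|_s^2$, a quadratic form in $\mathcal F_{s,0}$.

**Lemma 4.** *There is a polynomial $E=\Lambda+E_3+\dots+E_r\in\mathcal F_{s,\nu}$, with $E_k$ a form of degree $k$, such that $\{E,H_2+V\}$ has no terms of degree at most $r$.*

*Proof.* We work in the Lie algebra of polynomials modulo the ideal of terms of degree greater than $r$. Let $\chi=\chi_3+\dots+\chi_r$, with $\chi_k$ a form of degree $k$. The derivation $L=\{\,\cdot\,,\chi\}$ raises degrees, so it is nilpotent. Thus $e^L=\sum_nL^n/n!$ is a finite sum. By Leibniz's rule it preserves brackets, and its inverse is $e^{-L}$.

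We choose $\chi$ so that
$$
Z:=e^L(H_2+V)=H_2+\sum_{n\ge1}\frac1{n!}L^{n-1}\{H_2,\chi\}+e^LV
$$
contains only paired monomials. Its quadratic part $H_2$ has this property. For $3\le k\le r$, its part of degree $k$ is
$$
\{H_2,\chi_k\}+R_k .
$$
Here $R_k$ is obtained by finitely many brackets and linear combinations from the homogeneous parts of $V$ and the forms $\chi_l$ and $\{H_2,\chi_l\}$ with $l<k$.

Suppose inductively that $\chi_l$ and $\{H_2,\chi_l\}$ lie in $\mathcal F_{0,2\tau l}$ for $3\le l<k$. By Lemma 3(a), $R_k\in\mathcal F_{0,2\tau(k-1)}$. Let $\chi_k$ vanish on paired monomials, and on unpaired ones set
$$
\chi_k(\mathbf j,\boldsymbol\delta)=\frac{i\,R_k(\mathbf j,\boldsymbol\delta)}{\sum_\ell\delta_\ell\Omega_{|j_\ell|^2}} .
$$
By (8), $\{H_2,\chi_k\}$ is minus the unpaired part of $R_k$, as required. With the indices in decreasing order of size, Lemma 2 bounds the modulus of the denominator from below by a constant times $|j_3|^{-2\tau}\gtrsim W^{-2\tau}$. So $\chi_k$ and $\{H_2,\chi_k\}$ lie in $\mathcal F_{0,2\tau k}$. This completes the induction, and $\chi\in\mathcal F_{0,\nu}$.

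Now let $E$ be $e^{-L}\Lambda$, truncated at degree $r$. By Lemma 3(a), $E\in\mathcal F_{s,\nu}$. By (8), $\{\Lambda,Z\}=0$. Hence, modulo terms of degree greater than $r$,
$$
\{E,H_2+V\}=\{e^{-L}\Lambda,\,e^{-L}Z\}=e^{-L}\{\Lambda,Z\}=0 .\qquad∎
$$

## 6. Proof of Theorem B

**The energy estimate.** By Lemma 3(a), the polynomials $\{E,V\}$, $\{E,T\}$ and $\{E,M\}$ lie in $\mathcal F_{s,\nu}$. Since $\{E,H_2\}$ has degree at most $r$, Lemma 4 says that it is minus the part of $\{E,V\}$ of degree at most $r$. So $\{E,H_2\}$ lies in $\mathcal F_{s,\nu}$ as well.

Let $\xi(t)$ be the solution on a time interval containing $0$ on which $\|\xi\|_s\le1$ and $M\le\rho^2/2$. Each Fourier coefficient, and hence each monomial $X$, is a $C^1$ function of $t$. By Hamilton's equations and (10),
$$
\dot X=\{X,H_2\}+\{X,V\}+g(M)\{X,T\}+g'(M)\,T\,\{X,M\}.
$$
Multiply by the coefficient of $X$ in $E$ and sum over $X$. By the previous paragraph and Lemma 3, the four resulting series converge absolutely, with bounds uniform in $t$. We may therefore integrate term by term:
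$$
E(\xi(t))-E(\xi(0))=\int_0^t\Big(\{E,H_2+V\}+g(M)\{E,T\}+g'(M)\,T\,\{E,M\}\Big)\,dt' .
$$

By Lemma 3(b) and (10), each of the three terms in the integrand is $O(\|\xi\|_s^{N+3})$:

- The first contains only degrees at least $r+1=N+3$.
- In the second, $g(M)=O(\|\xi\|_s^N)$ and $\{E,T\}=O(\|\xi\|_s^3)$.
- In the third, $g'(M)=O(\|\xi\|_s^{N-2})$, $T=O(\|\xi\|_s^3)$ and $\{E,M\}=O(\|\xi\|_s^2)$.

Lemma 3(b) also gives $E=\|\xi\|_s^2+O(\|\xi\|_s^3)$. Let $Y$ be the supremum of $\|\xi\|_s$ between times $0$ and $t$. We have shown that
$$
\big|\,\|\xi(t)\|_s^2-\|\xi(0)\|_s^2\,\big|\lesssim Y^3+|t|\,Y^{N+3}. \tag{11}
$$

**The continuity argument.** If $\varepsilon=0$, the solution is a plane wave and there is nothing to prove. Let $0<\varepsilon\le\varepsilon_0$. By (2) and (6), $\|\xi(0)\|_s^2\le\kappa\varepsilon^2$.

Take $\varepsilon_0$ so small that $\|\xi\|_s^2\le4\kappa\varepsilon^2$ implies $\|\xi\|_s\le1$ and $M\le\rho^2/2$. While this bound on $\xi$ holds, $u$ is bounded in $H^s$ and $|u_0|^2\ge\rho^2/2$. So both the solution and the coordinates of §3 continue. If in addition $|t|\le\varepsilon^{-N}$, then (11) gives
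$$
\|\xi(t)\|_s^2\le\kappa\varepsilon^2+O(\varepsilon^3). \tag{12}
$$
For small $\varepsilon_0$ the right side is at most $2\kappa\varepsilon^2$. By continuity, the solution exists and satisfies (12) for all $|t|\le\varepsilon^{-N}$. Finally, (6) gives
$$
\|u(t)-u_0(t)\|_s^2=\|w(t)\|_s^2\le\kappa^2\varepsilon^2+O(\varepsilon^3).
$$
Taking square roots proves Theorem B, and with it Theorem A. ∎

## 7. Complements

Nothing in this section is needed for Theorems A and B.

**Orbital stability.** Conservation of mass gives $|u_m(t)|=\rho+O(\varepsilon^2)$ for $|t|\le\varepsilon^{-N}$. On that interval, therefore,
$$
\inf_{\varphi\in\mathbb R}\|e^{-im\cdot x}u(t)-e^{i\varphi}u_m(0)\|_s\le\kappa\varepsilon+O(\varepsilon^2).
$$
This recovers the orbital stability statement of [FGL].

**The constant $\kappa$ is optimal.** Take $w(0)=c\cos x_1$, with $c$ real if $\lambda=1$ and purely imaginary if $\lambda=-1$. The linearized flow is $\xi(t)=e^{-i\Omega_1t}\xi(0)$. At $t=\pi/(2\Omega_1)$ it has exchanged the real and imaginary parts of $\xi$, up to sign, and so has multiplied $\|w\|_s$ by exactly $\kappa$. By Duhamel's formula, the nonlinear correction at this fixed time is $O(\varepsilon^2)$. Hence $\kappa$ cannot be replaced by a smaller number in Theorem B.

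**Explicit amplitudes.** Mahler [M] proved that $e$ and $\pi$ satisfy (3) for every $D$; in his terminology, these transcendental numbers are not $U$-numbers. So Theorem B applies to the defocusing equation with $\rho^2=e$ or $\rho^2=\pi$.

More generally, suppose that
$$
\int_{[0,2\pi]^d}|u(x,0)|^2\,dx=(2\pi)^d\rho^2
$$
is a positive rational number. Then $\sigma=k/(l\pi^d)$ with nonzero integers $k,l$. If $P\in\mathbb Z[x]$ is nonzero of degree at most $D$, then $(l\pi^d)^DP(\sigma)$ is the value at $\pi$ of a nonzero integer polynomial of degree at most $dD$ and height $O(h(P))$. Hence $\sigma$ is Diophantine.

Theorem B therefore holds for **every rational mass** with $1+2\lambda\rho^2>0$. In particular it holds under the normalization $\int|u|^2\,dx=1$, in every dimension and for both signs of $\lambda$.
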